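\documentclass[preprint,authoryear]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\level}{\textup{\textsc{Lev}}}
\newcommand{\allitems}{\mathcal{M}}

\begin{document}

\begin{frontmatter}
\title{Proportionality with Diminishing Differences: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An allocation that is computed from rankings alone should be fair for a wide range of utilities that might lie behind these rankings. One such range is given by diminishing differences (DD): the utility gap between adjacent items does not grow as one moves down the ranking. Segal-Halevi, Hassidim and Aziz proved that some allocation is proportional for all additive DD utilities if and only if the number of agents divides the number of items and no two agents share a best item, and that balanced round-robin then finds one. Their proof first characterizes a dominance relation on multi-sets of items, and then verifies this relation by induction on the rounds. We give a direct proof that needs neither step. Its only tool is that an alternating sum of decreasing non-negative terms lies between zero and its first term.
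\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}
Many procedures for dividing indivisible items ask the agents only to rank the items. Fairness, however, is usually defined by utilities. For example, an allocation among $n$ agents is \emph{proportional} if every agent values her bundle at $1/n$ of the whole or more. There are several ways to bridge this gap.

1. \textbf{All utilities.} One can demand proportionality for every additive utility that agrees with the ranking \citep{AGMW15}. The guarantee is strong, but it is often unattainable.

2. \textbf{One utility.} One can fix a scoring rule, such as Borda's \citep{DK16}. The guarantee then covers only the agents who happen to use these scores.

3. \textbf{Diminishing differences (DD).} \citet{SHA20} proposed to consider all the utilities in which the gaps between adjacent items weakly shrink from the top of the ranking to the bottom. An allocation that is proportional for all of them is called \emph{necessarily-DD-proportional (NDDPR)}.

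The main theorem of \citet[Theorem 5.1]{SHA20}\footnote{Statement numbers refer to the arXiv version of that paper.} says that only two things can prevent the existence of an NDDPR allocation: a number of items that is not divisible by $n$, and a pair of agents with the same best item. When neither occurs, it suffices to let the agents pick items in turn, reversing their order after each round.

\subsection{Contribution}
We give a short and self-contained proof of this theorem, in both directions and for the same algorithm (Section \ref{sec:existence}).

The original proof has two stages. The first characterizes when one multi-set of items is at least as good as another for all DD utilities. It uses a lemma on difference quotients, and a matching between the upward and downward steps of a walk. The second stage applies the characterization to $n$ copies of an agent's bundle. This leaves one inequality for each item. These inequalities are verified by an induction with separate invariants for odd and even rounds, which also locates the minimum of a running sum inside each round.

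Our proof has neither stage. The idea is to compare an agent's utility with an intermediate quantity: the value that the \emph{first} position in the picking order would guarantee her if everybody shared her ranking. The advantage of the first position over any other position is an alternating sum, whose terms decrease by DD. Therefore:

(i) the advantage is at least zero, so the first position is worth at least the proportional share;

(ii) the advantage is at most its first term, which is exactly what the agent gains back when her first pick is her best item.

\noindent
Together, these two observations show that the allocation is proportional.

Two appendices complement the proof, and neither is used in it. The first derives the characterization from the original first stage by a classical argument (\ref{sec:relations}). The second concerns the way in which the running time is counted (\ref{sec:time}).

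\subsection{Related Work}
The closest work is \citet{SHA20}, which revises and simplifies the proofs of its conference version \citep{SAH17}. We are not aware of another proof of the theorem. The statement and the algorithm are theirs, and our two test utilities for the necessity direction are variants of the ones they use. Their first stage is a discrete form of the weak-majorization theorem of \citet{Tomic49} and \citet{Weyl49}; see \citet{MOA11}. Quoting that theorem would shorten the first stage, but would leave the induction of the second stage in place.

That an agent who picks at turn $t$ gets one of her $t$ best items is a standard observation. It appears in the original proof, and it underlies the reduction to identical rankings of \citet{BL16}. The bound on alternating sums is the one from Leibniz's convergence test. Its use here resembles the usual proof that round-robin is envy-free up to one item \citep{CKMPSW19}, which also sets a first pick aside and pairs up the others.

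The reversing order is also known as the \emph{snake draft}, and it is well known that under a common ranking it makes the advantage between two agents alternate from round to round. \citet{CY26} take this property as an axiom in a characterization of draft rules. \citet[Proposition 7]{Diaz26} uses alternating sums over the rounds to find the asymptotic gap between the players' totals, when they share a smooth value profile. Here the same alternation is used to get an exact guarantee for agents with different rankings.

\section{Preliminaries}
\label{sec:model}
The agents are $1,\ldots,n$, and $\allitems$ is a set of $m\geq 1$ items. An \emph{allocation} is a partition $(X_1,\ldots,X_n)$ of $\allitems$, in which agent $i$ gets the bundle $X_i$. Every agent ranks the items strictly. The \emph{level} (Borda score) of her $t$-th best item $x$ is $\level(x):=m+1-t$.

A \emph{utility function} $u$ of an agent assigns values $v_1>v_2>\cdots>v_m>0$ to the items, from her best to her worst. Every function on items is extended to bundles by summation.

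\begin{definition}
\label{def:dd}
A utility function has \emph{diminishing differences (DD)} if
\[
v_1-v_2~\geq~v_2-v_3~\geq~\cdots~\geq~v_{m-1}-v_m .
\]
\end{definition}

\begin{definition}
An allocation is \emph{NDDPR} if $n\cdot u(X_i)\geq u(\allitems)$ for every agent $i$ and every DD utility function $u$ of that agent.
\end{definition}

The \emph{balanced round-robin} algorithm consists of $m$ \emph{turns}, grouped into \emph{rounds} of $n$ turns. At each turn one agent takes the item that she likes most among those not yet taken. The order of the agents is
\[
1,2,\ldots,n;\quad n,\ldots,2,1;\quad 1,2,\ldots,n;\quad\ldots
\]

\section{Existence of NDD-Proportional Allocations}
\label{sec:existence}

\begin{theorem}[\citealp{SHA20}]
\label{thm:main}
The following two conditions together are necessary and sufficient for the existence of an NDDPR allocation:
\begin{itemize}
\item[] (a) $n$ divides $m$;
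\item[] (b) no two agents have the same best item.
\end{itemize}
When they hold, balanced round-robin finds such an allocation with $m$ picks, hence in time $O(m)$.\footnote{A pick is counted as one step; see \ref{sec:time} for the cost of implementing the picks on explicit lists.}
\end{theorem}

\begin{proof}
~

\textbf{NDDPR $\implies$ (a) and (b):}
Fix an NDDPR allocation and an agent $i$. Her Borda score is a DD utility function. It remains one if a constant $C>0$ is added to the values of all items, or to the value of her best item only. In each case, divide the inequality $n\cdot u(X_i)\geq u(\allitems)$ by $C$ and let $C\to\infty$.

The first case gives $n|X_i|\geq m$. The $n$ bundle sizes sum to $m$, so they all equal $m/n$, and (a) follows. The second case shows that $X_i$ contains the best item of $i$. The bundles are disjoint, so (b) follows.

\medskip
\textbf{(a) and (b) $\implies$ NDDPR:}
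Run balanced round-robin. By (a), all rounds are complete. Fix an agent $i$ and a DD utility function $u$ of hers, with values $v_1>\cdots>v_m$. For each $j\in\{1,\ldots,n\}$, sum these values $v_t$ over the turns $t$ of agent $j$:
\[
S_j~:=~v_j+v_{2n+1-j}+v_{2n+j}+v_{4n+1-j}+\cdots\qquad(m/n\text{ terms}).
\]
Each turn belongs to exactly one agent, so $S_1+\cdots+S_n=u(\allitems)$.

Only $t-1$ items are taken before turn $t$, so if this turn is agent $i$'s, she gets a value of at least $v_t$. Moreover, by (b) everybody takes her best item in the first round, so at turn $i$ she gets $v_1$ rather than just $v_i$. Hence
\begin{equation}
\label{eq:picks}
u(X_i)~\geq~S_i+(v_1-v_i).
\end{equation}

Agent $1$ picks $j-1$ turns before agent $j$ in odd rounds, and $j-1$ turns after her in even rounds. Subtracting round by round gives
\[
S_1-S_j~=~(v_1-v_j)-(v_{2n+1-j}-v_{2n})+(v_{2n+1}-v_{2n+j})-\cdots .
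\]
The $r$-th bracket has the form $b_r=v_t-v_{t+j-1}$, where $t$ is a turn in round $r$. It is a sum of $j-1$ consecutive differences, which lie further down the ranking as $r$ grows. So DD gives $b_1\geq b_2\geq\cdots\geq 0$, where we put $b_r:=0$ after the last round. Grouping the sum once as $(b_1-b_2)+(b_3-b_4)+\cdots$ and once as $b_1-(b_2-b_3)-(b_4-b_5)-\cdots$, we get
\begin{equation}
\label{eq:alternating}
0~\leq~S_1-S_j~\leq~v_1-v_j\qquad\text{for all } j.
\end{equation}

By \eqref{eq:picks} and the upper bound in \eqref{eq:alternating}, $u(X_i)\geq S_1$. By the lower bound, $S_1$ is the largest of the $S_j$. Therefore
\[
n\cdot u(X_i)~\geq~n\cdot S_1~\geq~S_1+\cdots+S_n~=~u(\allitems).\qedhere
\]
\end{proof}

The next example shows the quantities in the proof on a small instance.

\begin{example}
Let $n=3$ and $m=9$, and suppose that Alice values each item at the square of its level. Her proportional share is $285/3=95$. Write her values along the picking order:
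\begin{center}
\begin{tabular}{lccc}
 & $j=1$ & $j=2$ & $j=3$\\
Round 1 ($\rightarrow$) & $81$ & $64$ & $49$\\
Round 2 ($\leftarrow$) & $16$ & $25$ & $36$\\
Round 3 ($\rightarrow$) & $9$ & $4$ & $1$\\
\hline
$S_j$ & $106$ & $93$ & $86$
\end{tabular}
\end{center}
Suppose that Alice is agent $3$. Her column trails the first column by $32-20+8=20$. Condition (b) replaces her $49$ by $81$. This gain of $32$ covers the gap, and she gets at least $118\geq 106\geq 95$. \qed
\end{example}

\begin{remark}
Condition (b) enters the sufficiency proof only through \eqref{eq:picks}. If only (a) holds, and the first pick of agent $i$ is $x$, then $u(X_i)\geq S_i+u(x)-v_i$. The same proof then gives
\[
u(X_i)~\geq~u(\allitems)/n-\big(v_1-u(x)\big).
\]
So an agent's shortfall from her share is at most her loss in the first round, however many rounds follow.
\end{remark}

\section{Conclusions and Future Work}
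The existence theorem for NDDPR allocations follows from a single two-sided bound on an alternating sum. One side says that the first position is worth at least the average. The other says that a best item makes up for any later position.

\citet{SHA20} also ask about envy-freeness, and about proportional allocation of chores, for three or more agents. Our argument does not settle these questions. It does not bound an agent's value for each of the other bundles separately, and under increasing differences the largest term of the alternating sum is the last one. It would be interesting to find intermediate quantities that play the role of $S_1$ in these two settings.

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{The NDD and PDD Relations}
\label{sec:relations}
The bundle comparisons of \citet[Theorems 4.1 and 4.5]{SHA20} are no longer needed for Theorem \ref{thm:main}, but they are useful for testing a given allocation. We include a proof for completeness. The argument for part (1) is not new: it is the classical decomposition of a convex function into hinge functions \citep{HLP29,MOA11}.

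Fix a ranking, and let $X,Y$ be multi-sets of items. Write $X\succsim^{NDD}Y$ if $u(X)\geq u(Y)$ for all DD utility functions $u$, and $X\succsim^{PDD}Y$ if this holds for at least one. Let $L_k(X)$ be the total level of the $k$ best items in $X$, counted with multiplicity.

\begin{theorem}[\citealp{SHA20}]
~

(1) $X\succsim^{NDD}Y$ iff $|X|\geq|Y|$ and $L_k(X)\geq L_k(Y)$ for all $k\leq|Y|$.

(2) $Y\succsim^{PDD}X$ iff the condition in (1) fails or $\level(Y)\geq\level(X)$.
\end{theorem}

\begin{proof}
Identify each item with its level, and let $h_c(x):=\max(x-c,0)$. For every multi-set $Z$ and every $0\leq k\leq|Z|$,
\begin{equation}
\tag{*}
h_c(Z)~\geq~L_k(Z)-kc .
\end{equation}
Equality holds if the $k$ best items of $Z$ are at least $c$ and the others are at most $c$.

\textbf{(1), only if:}
The functions $\level+C$ and $\level+C h_c$ are DD utility functions for all $C>0$. Letting $C\to\infty$ gives $|X|\geq|Y|$ and $h_c(X)\geq h_c(Y)$. Given $1\leq k\leq|Y|$, let $c$ be the $k$-th best item of $X$. By (*),
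\[
L_k(X)-kc~=~h_c(X)~\geq~h_c(Y)~\geq~L_k(Y)-kc .
\]

\textbf{(1), if:}
Given $c$, let $k$ be the number of items of $Y$ above $c$. By (*),
\[
h_c(X)~\geq~L_k(X)-kc~\geq~L_k(Y)-kc~=~h_c(Y).
\]
Every DD utility function can be written as $u=u(1)+\sum_{c=1}^{m-1}a_c h_c$, where $a_1=u(2)-u(1)$ and $a_c=u(c+1)-2u(c)+u(c-1)$ for $c\geq 2$. The constant $u(1)$ and all the $a_c$ are non-negative, and $|X|\geq|Y|$. Hence $u(X)\geq u(Y)$.

\textbf{(2):}
If the condition in (1) fails, then $u(Y)>u(X)$ for some DD utility function $u$. If $\level(Y)\geq\level(X)$, then $\level$ itself shows that $Y\succsim^{PDD}X$. In the remaining case, $X\succsim^{NDD}Y$ and $\level(X)>\level(Y)$. If $u$ is any DD utility function, then so is $u-\varepsilon\level$ for a small $\varepsilon>0$. Hence $u(X)-u(Y)\geq\varepsilon\,(\level(X)-\level(Y))>0$, and $Y\succsim^{PDD}X$ fails.
\end{proof}

\section{The Cost of a Pick}
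\label{sec:time}
\citet{SHA20} state the bound $O(m)$ for balanced round-robin without specifying a cost model. It holds when a pick is one step. Suppose instead that each ranking is an array that lists the items from best to worst. Then we mark the items that are taken, and keep for each agent a pointer that moves down her array, skipping marked items. Each pointer moves at most $m$ times, so the total time is $O(nm)$. This is linear in the input size, and is $O(m)$ for every fixed $n$.

In the array model, no deterministic algorithm can avoid the dependence on $n$.

\begin{lemma}
Let $n\geq 4$ and $m=3n$. A deterministic algorithm that finds an NDDPR allocation whenever there is one must read more than $nm/6$ array entries on some input.
\end{lemma}

\begin{proof}
An adversary fixes distinct best items for the agents. In each array, it fills the first $\lfloor n/2\rfloor$ other entries that are read with distinct best items of other agents. It fills later entries with arbitrary items not yet used in that array. Every completion of the arrays satisfies (a) and (b), so the output must be NDDPR for all completions. By the first part of the proof of Theorem \ref{thm:main}, each agent gets her best item and two items that are nobody's best.

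Suppose that only $q\leq n/2$ entries other than the first were read in some agent's array. Her two additional items have not appeared in it, so the adversary can put them in the last two unread positions. The level of her bundle is then at most $3n+(q+1)+(q+2)\leq 4n+3$. This is less than her Borda share $3(3n+1)/2$, a contradiction. So more than $n/2$ entries are read in each of the $n$ arrays.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aziz et~al.(2015)]{AGMW15}
Aziz, H., Gaspers, S., Mackenzie, S., Walsh, T., 2015.
Fair assignment of indivisible objects under ordinal preferences.
Artificial Intelligence 227, 71--92.

\bibitem[Bouveret and Lema\^{\i}tre(2016)]{BL16}
Bouveret, S., Lema\^{\i}tre, M., 2016.
Characterizing conflicts in fair division of indivisible goods using a scale of criteria.
Autonomous Agents and Multi-Agent Systems 30, 259--290.

\bibitem[Caragiannis et~al.(2019)]{CKMPSW19}
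Caragiannis, I., Kurokawa, D., Moulin, H., Procaccia, A.D., Shah, N., Wang, J., 2019.
The unreasonable fairness of maximum Nash welfare.
ACM Transactions on Economics and Computation 7(3), article 12.

\bibitem[Chernulich and Yenmez(2026)]{CY26}
Chernulich, A., Yenmez, M.B., 2026.
Who picks first? Compensatory fairness when equal division is impossible.
arXiv:2611.09685.

\bibitem[Darmann and Klamler(2016)]{DK16}
Darmann, A., Klamler, C., 2016.
Proportional Borda allocations.
Social Choice and Welfare 47, 543--558.

\bibitem[Diaz(2026)]{Diaz26}
Diaz, I.J.L., 2026.
Fair turn orders for $N$ players: the Prouhet--Thue--Morse sequence, boundary terms, and when to adapt.
arXiv:2612.33660.

\bibitem[Hardy et~al.(1929)]{HLP29}
Hardy, G.H., Littlewood, J.E., P\'olya, G., 1929.
Some simple inequalities satisfied by convex functions.
Messenger of Mathematics 58, 145--152.

\bibitem[Marshall et~al.(2011)]{MOA11}
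Marshall, A.W., Olkin, I., Arnold, B.C., 2011.
Inequalities: Theory of Majorization and Its Applications, 2nd edition.
Springer.

\bibitem[Segal-Halevi et~al.(2017)]{SAH17}
Segal-Halevi, E., Aziz, H., Hassidim, A., 2017.
Fair allocation based on diminishing differences.
In: Proceedings of IJCAI 2017, pp.~1254--1261.

\bibitem[Segal-Halevi et~al.(2020)]{SHA20}
Segal-Halevi, E., Hassidim, A., Aziz, H., 2020.
Fair allocation with diminishing differences.
Journal of Artificial Intelligence Research 67, 471--507. arXiv:1705.07993.

\bibitem[Tomi\'c(1949)]{Tomic49}
Tomi\'c, M., 1949.
Th\'eor\`eme de Gauss relatif au centre de gravit\'e et son application.
Bull. Soc. Math. Phys. Serbie 1, 31--40.

\bibitem[Weyl(1949)]{Weyl49}
Weyl, H., 1949.
Inequalities between the two kinds of eigenvalues of a linear transformation.
Proceedings of the National Academy of Sciences 35, 408--411.

\end{thebibliography}

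\end{document}
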